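\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\G{{\mathfrak G}}
\def\S{{\mathcal S}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\rank{\operatorname{rank}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A crystallographic restriction]
{A crystallographic restriction for connectedness extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $F$ be a field that is finitely generated over its prime field, let $A$
be an abelian variety of dimension $g$ over $F$, and fix a prime
$\ell\ne\fchar(F)$. The Zariski closure of the image of $\Gal(F^s/F)$ in
$\GL(V_\ell(A))$ is an algebraic group $\G_\ell(F,A)$. Its group of
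components is the Galois group of a finite extension $F_{\Phi,\ell}(A)$ of
$F$, the {\em connectedness extension}. Over a number field this extension
does not depend on $\ell$, by a theorem of Serre \cite{Serre}. The same holds
over a finite field (see Lemma \ref{closure}), and in both cases we write
$F_\Phi(A)$. The connectedness extension contains the field $F(\End(A))$ over
which the endomorphisms of $A$ become defined. Silverberg and Zarhin
\cite{SZ} used twists and Weil classes to show that it can be larger. Further
examples are given in \cite{CLV}.

Several things are known about the size of $F_\Phi(A)$ when $F$ is a number
field. It lies in the field of $n$-division points for each $n\ge3$ (see
\cite{SZconn}, and \cite{LP} for a converse). This bounds the order of an
element of $\Gal(F_\Phi(A)/F)$ by an exponential function of $g$. Guralnick
and Kedlaya \cite{GK} computed the least common multiple of the degrees
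$[F_\Phi(A):F]$ in each dimension, and the groups that occur for $g=2$ and
$g=3$ are listed in \cite{FKRS} and \cite{FKS}. Over finite fields the group
is cyclic. A closely related invariant, the angle torsion order, was
determined for $g\le3$ in \cite{ABS}.

In this paper we find, in every dimension, exactly which integers are orders
of elements of these component groups. Put
$$\psi(m)=\sum_{p^a\,\|\,m,\ p^a\ne2}\varphi(p^a).$$
The classical crystallographic restriction says that $\GL_n(\Z)$ has an
element of order $m$ if and only if $\psi(m)\le n$ (see \cite{LN}). We show
that an element of order $m$ occurs in dimension $g$, over some finitely
generated field, if and only if
$$\psi(m)\le 2g,$$
where the inequality must be strict when $m$ is a power of $2$ greater than
$8$ (Theorem \ref{list}). The same condition gives the complete list of
degrees of connectedness extensions over finite fields. The upper bound holds
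for every cohomology group of every smooth projective variety, with $2g$
replaced by the Betti number (Theorem \ref{bound}). Over a finite field,
$F_\Phi(A)$ is the field of definition of the Tate classes on all powers of
$A$. These classes are algebraic by recent work reported on in \cite{Milne},
which we do not use.

We then turn to the situation of \cite{SZ}, in which $F=F(\End(A))$, with $F$
a number field. One might expect much smaller orders here. We show that the
largest order of an element of $\Gal(F_\Phi(A)/F)$ in dimension $g$ is
$$\exp\bigl((1+o(1))\sqrt{2g\log g}\,\bigr)$$
whether or not the endomorphisms are required to be defined over $F$ (Theorem
\ref{relative}). For each prime $p\ge11$ we also find the least dimension in
which $p$ can divide $[F_\Phi(A):F(\End(A))]$. It is $(p-1)/2$ or $p-1$,
according to the factorization of $p-1$ (Theorem \ref{primes}).

All of these results are unconditional. They do not settle the deeper
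questions behind \cite{SZ}, namely the Mumford--Tate conjecture and the
identification of $F_\Phi(A)$ with the field of definition of the Hodge
classes on the powers of $A$.

The upper bound comes down to bounding the roots of unity in the group
generated by the eigenvalues of a Frobenius element. For roots of unity that
are {\em ratios} of two eigenvalues, bounds of this shape are known from the
theory of linear recurrences \cite{BM}. Ratios only detect the field of
definition of the endomorphisms (see Example \ref{ex61}). To treat arbitrary
products we replace the Galois group of the eigenvalues by a nilpotent
subgroup, using a standard Frattini argument, and then study annihilators in
its group ring. The examples over number fields combine the twisting theorem
of \cite{SZ} with degenerate CM-types on cyclotomic fields, in the spirit of
Lenstra's examples in \cite{Ribet}.

\section{Definitions, notation, and lemmas}

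We view $\bar\Q$ as a subfield of $\C$, and write $c$ for complex
conjugation, $\zeta_m$ for a primitive $m$-th root of unity, and $\mu_m$ for
the group it generates. For an algebraic group $G$, let $G^0$ be its identity
component and $\pi_0(G)$ its group of geometric components. If $m$ divides
$m'$ then $\psi(m)\le\psi(m')$, and if $m$ is odd then $\psi(2m)=\psi(m)$.

\begin{lem}\label{closure}
Suppose $\gamma$ is an invertible matrix over a field of characteristic zero,
$D$ is the Zariski closure of the group generated by $\gamma$, and $\Lambda$
is the multiplicative group generated by the eigenvalues of $\gamma$. Then
$\pi_0(D)$ is cyclic, and its order is the number of roots of unity in
$\Lambda$.
\end{lem}

\begin{proof}
The group $D$ is the product of the corresponding groups for the unipotent
and semisimple parts of $\gamma$. The first is connected. The second is
diagonalizable, with character group $\Lambda$.
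\end{proof}

In particular, if $A$ is an abelian variety over a finite field $F$, then
$[F_\Phi(A):F]$ is the number of roots of unity in the group generated by the
Frobenius eigenvalues of $A$.

\begin{lem}\label{frattini}
Suppose $\chi$ is a homomorphism from a finite group $\Gamma$ onto an abelian
group $C$, and $z$ is in the center of $\Gamma$. Then $\Gamma$ has a
nilpotent subgroup $P$ such that $z\in P$ and $\chi(P)=C$.
\end{lem}

\begin{proof}
Let $P_0$ be minimal among the subgroups that map onto $C$. A maximal
subgroup of $P_0$ does not map onto $C$, so it contains
$P_0\cap\ker(\chi)$ and is therefore normal. Hence $P_0$ is nilpotent, and so
is $P=P_0\langle z\rangle$.
\end{proof}

\begin{defn}
If $P$ is a finite group, a {\em $P$-lattice} is a $\Z[P]$-module that is
free of finite rank over $\Z$. Given a homomorphism
$\chi:P\to(\Z/m\Z)^\times$, let $P$ act on $\mu_m$ through $\chi$. A
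$P$-lattice $M$ {\em involves $\mu_m$} if $\mu_m$ is a quotient of a
submodule of $M$.
\end{defn}

\begin{prop}\label{odd}
Suppose $P$ is a finite nilpotent group, $m$ is odd,
$\chi:P\to(\Z/m\Z)^\times$ is surjective, $\Omega$ is a finite $P$-set, and
$M$ is a $P$-lattice that embeds in $\Q[\Omega]$ and involves $\mu_m$. Let
$\Omega'$ be the set of points of $\Omega$ whose stabilizer lies in the
kernel of $\chi\bmod p$ for some prime $p$ dividing $m$. Then
$\#\Omega'\ge\psi(m)$.
\end{prop}

\begin{proof}
For a prime $p$ dividing $m$, let $p^{a}$ be the exact power of $p$ in $m$,
and write $a=a_p$. We have $P=P_p\times P'$, where $P_p$ is the Sylow
$p$-subgroup. Let $\omega:P\to\Z_p^\times$ be the Teichm\"uller lift of
$\chi\bmod p$. It is trivial on $P_p$, and on $P'$ it is congruent to $\chi$
modulo $p^a$. The central idempotent
$$e=\frac1{\#P'}\sum_{\sigma\in P'}\omega(\sigma)^{-1}\sigma\in\Z_p[P]$$
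therefore acts as the identity on $\mu_{p^a}$. Call an orbit
$O\subseteq\Omega$ {\em adapted to $p$} if $\omega$ is trivial on the
stabilizers of its points. Each subgroup of $P$ is the product of its
intersections with $P_p$ and $P'$. So by Frobenius reciprocity, $e$ kills
$\Q_p[O]$ unless $O$ is adapted to $p$.

Choose $\tau_p\in P_p$ with
$$\chi(\tau_p)\equiv1+p\pmod{p^a},\qquad\chi(\tau_p)\equiv1\pmod{m/p^a}.$$
We claim that there is an orbit $O_p$, adapted to $p$, in which $\tau_p$ has
a cycle of length at least $p^{a-1}$. Otherwise $\Q_p[\Omega]$ is killed by
$e$ if $a=1$, and by $e(\tau_p^{p^{a-2}}-1)$ if $a\ge2$. The same element
then kills $M\otimes\Z_p$ and its subquotient $\mu_{p^a}$. This is absurd,
since $e$ acts as the identity on $\mu_{p^a}$ and $1+p$ has order $p^{a-1}$
modulo $p^a$.

Fix such an orbit $O_p$ for each $p$. Let $O$ be one of these orbits, let
$I=\{p:O_p=O\}$, and let $N$ be the kernel of $\chi$ modulo $\prod_{p\in I}p$.
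The normal subgroup $N$ contains the stabilizers of the points of $O$. Thus
$O$ is a union of $\prod_{p\in I}(p-1)$ orbits of $N$, all of the same size
$s$. For $p\in I$, the element $\tau_p$ lies in the Sylow $p$-subgroup $N_p$
of $N$. The size of an $N_p$-orbit in $O$ is a power of $p$ that divides $s$,
and it is at least $p^{a_p-1}$. Therefore
$$\#O\ge\prod_{p\in I}\varphi(p^{a_p})\ge\sum_{p\in I}\varphi(p^{a_p}),$$
since every factor is at least $2$. The orbits $O_p$ lie in $\Omega'$, and
summing over the distinct ones gives the result.
\end{proof}

\begin{prop}\label{two}
Suppose $P$ is a finite $2$-group, $a\ge2$, $\chi:P\to(\Z/2^a\Z)^\times$ is a
homomorphism, $H$ is a normal subgroup of $P$ with
$\chi(H)=(\Z/2^a\Z)^\times$, and $M$ is a $P$-lattice that involves
$\mu_{2^a}$. Then
$$\rank(M)-\rank(M^H)\ge2^{a-2}.$$
\end{prop}

\begin{proof}
Extend $\chi$ to a ring homomorphism $\Z[P]\to\Z/2^a\Z$. It vanishes on every
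element that kills $M$. Let $\varepsilon:P\to\{\pm1\}$ be $\chi\bmod4$, viewed
also as a one-dimensional $\Q[P]$-module.

We first show that each irreducible $\Q[P]$-module $W\not\cong\varepsilon$ is
killed by an element $\theta_W\in\Z[P]$ with
$$\chi(\theta_W)\equiv2\pmod4.$$
If some $\sigma\in P$ with $\varepsilon(\sigma)=-1$ acts trivially on $W$,
take $\theta_W=\sigma-1$. Otherwise $\varepsilon$ factors through the image
$\bar P$ of $P$ in $\GL(W)$. Since $W\not\cong\varepsilon$, the kernel of
$\varepsilon$ on $\bar P$ is non-trivial, so it contains a central involution
of $\bar P$. This involution acts on $W$ as $-1$. If $\sigma\in P$ lifts it,
take $\theta_W=\sigma+1$.

Let $\S$ be the set of isomorphism classes of irreducible constituents of
$M\otimes\Q$ on which $H$ acts non-trivially. Since $H$ is normal, we have
$W^H=0$ for $W\in\S$. It therefore suffices to prove that
$\sum_{W\in\S}\dim(W)\ge2^{a-2}$.

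Choose $\tau,\kappa\in H$ with $\chi(\tau)=5$ and $\chi(\kappa)=-1$. For
$j\ge0$, let $\S_j$ be the set of $W\in\S$ on which $\tau^{2^j}$ acts
non-trivially. Then $\varepsilon\notin\S_j$. Annihilators are two-sided
ideals, so $M$ is killed by
$$(\tau^{2^j}-1)\prod_{W\in\S_j}\theta_W,$$
with the factors taken in any order. The exact power of $2$ dividing
$5^{2^j}-1$ is $2^{j+2}$. Applying $\chi$ gives
\begin{equation}\label{Sj}
\#\S_j\ge a-2-j.
\end{equation}
We also have
\begin{equation}\label{Sall}
\#\S\ge a-1.
\end{equation}
If $\varepsilon\in\S$, this follows from (\ref{Sj}) with $j=0$. If
$\varepsilon\notin\S$, it follows by applying $\chi$ to
$(\kappa-1)\prod_{W\in\S}\theta_W$, which kills $M$.

By (\ref{Sj}) we can choose distinct modules $W_j\in\S_j$ successively for
$j=a-3,\dots,0$, and by (\ref{Sall}) there is at least one further module in
$\S$. On $W_j$ the element $\tau$ has an eigenvalue of order divisible by
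$2^{j+1}$, so $\dim(W_j)\ge2^j$. The sum of the dimensions is thus at least
$(2^{a-2}-1)+1$.
\end{proof}

\begin{prop}\label{weil}
Suppose $q$ is a positive integer, $f\in\Q[t]$ has degree $n$, and every
complex root of $f$ has absolute value $\sqrt q$. Suppose that either
\begin{enumerate}
\item[{(i)}] $q>1$ and the real roots of $f$ have even multiplicity, or
\item[{(ii)}] $q$ is a square.
\end{enumerate}
If the group generated by the roots of $f$ contains $\mu_m$, then
$\psi(m)\le n$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the Galois group over $\Q$ of the field generated by
$\sqrt{-1}$ and the roots of $f$. Since $c(\alpha)=q/\alpha$ for each root
$\alpha$, the element $c$ is central in $\Gamma$. We will construct a
$\Gamma$-set $\Omega$ with $\#\Omega\le n$ on which $c$ has no fixed points,
and a $\Gamma$-lattice $M$ involving $\mu_m$ such that
$$M\otimes\Q\cong\Q[\Omega]^-,$$
where the superscript denotes the $(-1)$-eigenspace of $c$. Here $\Gamma$ acts
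on $\mu_m$ through the cyclotomic character $\chi$, which is surjective.

In case (i), let $\Omega$ consist of the non-real roots and of the pairs
$(\alpha,\pm\sqrt{-1})$ with $\alpha$ a real root. There is an evident
$\Gamma$-equivariant homomorphism $\Z[\Omega]\to\bar\Q^\times$. Let $M_0$ be
the group of elements of $\Z[\Omega]$ whose coefficients sum to zero. Taking
absolute values shows that the image of $M_0$ contains $\mu_m$. The subgroup
$M_0^c$ of $c$-invariants maps to $1$, and we let $M=M_0/M_0^c$.

In case (ii), let $\Omega$ be the set of non-real roots, and let $U$ be the
image of $M=\Z[\Omega]/\Z[\Omega]^c$ under $\alpha\mapsto\alpha/\sqrt q$. Then
$\mu_m\subseteq\pm U$. If $U$ contains exactly $m_1$ roots of unity, it
follows that $\psi(m)\le\psi(m_1)$, so we may replace $m$ by $m_1$.

By Lemma \ref{frattini} there is a nilpotent subgroup $P$ of $\Gamma$ that
contains $c$ and maps onto $(\Z/m\Z)^\times$. Write $m=2^am'$ with $m'$ odd.
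Let $P_2$ be the Sylow $2$-subgroup of $P$, and let $H$ be the kernel of
$\chi\bmod m'$ on $P_2$. Then $H$ is normal in $P$ and maps onto
$(\Z/2^a\Z)^\times$. Proposition \ref{two} gives
\begin{equation}\label{twopart}
\rank(M)-\rank(M^H)\ge\psi(2^a)/2,
\end{equation}
an inequality that is trivial when $a\le1$.

The element $\sum_{\sigma\in H}\sigma$ acts invertibly on $\mu_{m'}$, so the
$P$-lattice $M^H$ involves $\mu_{m'}$. Moreover
$M^H\otimes\Q\cong\Q[H\backslash\Omega]^-$. Proposition \ref{odd} provides a
$P$-stable subset $\Omega'$ of $H\backslash\Omega$ with
$\#\Omega'\ge\psi(m')$. Since $\chi(c)=-1$, the element $c$ fixes no point of
$\Omega'$. Hence
\begin{equation}\label{oddpart}
\rank(M^H)\ge\psi(m')/2.
\end{equation}
Adding (\ref{twopart}) and (\ref{oddpart}) gives
$\psi(m)\le2\rank(M)=\#\Omega\le n$.
\end{proof}

We next recall some facts about complex multiplication (see \cite{ST} and
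\cite{Ribet}). Let $p$ be an odd prime, let $E=\Q(\zeta_{p^a})$, and let
$\Delta=\Gal(E/\Q)$, a cyclic group. A CM-type is a subset $\Psi$ of $\Delta$
such that $\Delta$ is the disjoint union of $\Psi$ and $c\Psi$. It is {\em
primitive} if its stabilizer in $\Delta$ is trivial. For each CM-type there
is an abelian variety $A_\Psi$ of that type over a number field, of dimension
$\varphi(p^a)/2$, with an action of $\Z[\zeta_{p^a}]$. It is absolutely
simple if and only if $\Psi$ is primitive. Two primitive types give
geometrically isogenous varieties only if they are translates of each other.

The Mumford--Tate group $MT(A_\Psi)$ is the smallest $\Q$-subtorus of the
torus $E^\times$ through which the cocharacter defined by $\Psi$ factors.
Writing $1_\Psi$ for the characteristic function, a character
$\sum n_\sigma\sigma\in\Z[\Delta]$ of $E^\times$ is therefore trivial on
$MT(A_\Psi)$ if and only if
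\begin{equation}\label{MT}
\sum_{\sigma\in\Delta}n_\sigma1_\Psi(\delta\sigma)=0
\quad\text{for all }\delta\in\Delta.
\end{equation}

\begin{defn}
A prime $p$ is {\em admissible} if $p-1=2rr'k$, where $r$ and $r'$ are
distinct odd primes and $k>1$.
\end{defn}

\begin{lem}\label{types}
Suppose $p$ is an admissible prime and $a\ge1$. Then $\Q(\zeta_{p^a})$ has a
primitive CM-type $\Psi$ such that $\mu_{p^a}\cap MT(A_\Psi)(\Q)=1$.
\end{lem}

\begin{proof}
Let $\rho,\rho'\in\Delta$ have orders $r$ and $r'$. The subgroup $C$
generated by $c$, $\rho$, and $\rho'$ is cyclic of order $2rr'$, and
$C\ne\Delta$. Let $\delta_1,\dots,\delta_s$ represent its cosets. Define
$f:\Delta\to\{\pm1\}$ by $f(c\delta)=-f(\delta)$ and the rules
$$f(\delta_1\rho^j\rho'^{j'})=1\iff r\mid j,\qquad
f(\delta_i\rho^j\rho'^{j'})=1\iff r'\mid j'\quad(i>1).$$
Then $\Psi=f^{-1}(1)$ is a CM-type. The stabilizer in $C$ of the restriction
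of $f$ to $\delta_iC$ is $\langle\rho'\rangle$ if $i=1$, and is
$\langle\rho\rangle$ if $i>1$. An element of $\Delta$ that preserves $\Psi$
must therefore preserve $\delta_1C$. It thus lies in $C$, and hence in
$\langle\rho\rangle\cap\langle\rho'\rangle=1$. So $\Psi$ is primitive.

On each coset of $C$ the function $1_\Psi$ is invariant under $\rho$ or under
$\rho'$. By (\ref{MT}), the character $(1-\rho)(1-\rho')$ is trivial on
$MT(A_\Psi)$. As elements of $(\Z/p^a\Z)^\times$, neither $\rho$ nor $\rho'$
is congruent to $1$ modulo $p$. This character is therefore injective on
$\mu_{p^a}$.
\end{proof}

\begin{lem}\label{notypes}
Suppose $p$ is an odd prime, $\Psi$ is a primitive CM-type of $\Q(\zeta_p)$,
and $\sum_{\sigma\in\Psi}\eta(\sigma)=0$ for a faithful character $\eta$ of
$\Delta$ with values in a field of characteristic zero. Then $p$ is
admissible.
\end{lem}

\begin{proof}
The faithful characters are conjugate over $\Q$, so the sum vanishes for all
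faithful complex characters. Write $p-1=2^su$ with $u$ odd, and identify
$\Delta$ with $\Z/2^s\Z\times\Z/u\Z$. The function $f=2\cdot1_\Psi-1$ takes
the values $\pm1$ and satisfies $f(j+2^{s-1},y)=-f(j,y)$. The numbers
$\zeta_{2^s}^j$ with $0\le j<2^{s-1}$ are linearly independent over
$\Q(\zeta_u)$. Therefore
\begin{equation}\label{vanish}
\sum_{y\in\Z/u\Z}f(j,y)\zeta_u^y=0
\end{equation}
for every $j$ and every choice of $\zeta_u$. In particular $u\ne1$.

Suppose $p$ is not admissible. Then either $u$ is a prime power $r^k$, or
$s=1$ and $u$ is a product of two distinct primes $r$ and $r'$. In the first
case (\ref{vanish}) says that $f(j,y+r^{k-1})=f(j,y)$ for all $j$ and $y$. In
the second case it says that $f(0,\cdot)$ is the sum of a real function on
$\Z/r\Z$ and a real function on $\Z/r'\Z$. Since $f$ takes only two values,
one of these two functions is constant. In both cases $\Psi$ has a
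non-trivial stabilizer, which is a contradiction.
\end{proof}

The following lemma is a form of the twisting theorem of Silverberg and
Zarhin.

\begin{lem}\label{twist}
Suppose $A$ is an abelian variety over $\bar\Q$, and $U$ is a finite cyclic
group of units in the center of $\End(A)$ such that $U\cap MT(A)(\Q)=1$. Then
$A$ has a model $B$ over a number field $F$ such that
$$F=F(\End(B))\quad\text{and}\quad\Gal(F_\Phi(B)/F)\cong U.$$
\end{lem}

\begin{proof}
Choose a model of $A$ over a number field $F$ so large that
$F=F(\End(A))=F_\Phi(A)$. Let $B$ be its twist by a surjective character
$\Gal(\bar\Q/F)\to U$. By Corollary 2.4 and Theorem 3.1 of \cite{SZ}, we have
$F=F(\End(B))$ and
$$\Gal(F_\Phi(B)/F)\cong U/(U\cap\G_\ell(F,A)(\Q_\ell)).$$
The connected group $\G_\ell(F,A)$ is contained in $MT(A)\times\Q_\ell$ (see
\cite{Hodge}), so the intersection is trivial.
\end{proof}

\section{Orders in connectedness extensions}

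\begin{thm}\label{bound}
Suppose $X$ is a smooth projective variety over a finitely generated field
$F$, $\ell$ is a prime different from $\fchar(F)$, and $G$ is the Zariski
closure of the image of $\Gal(F^s/F)$ in $\GL(H^i(X_{F^s},\Q_\ell))$. If
$\pi_0(G)$ has an element of order $m$, then
$$\psi(m)\le\dim H^i(X_{F^s},\Q_\ell).$$
In particular, if $A$ is an abelian variety of dimension $g$ over $F$, then
every element of $\Gal(F_{\Phi,\ell}(A)/F)$ has the same order as some
element of $\GL_{2g}(\Z)$.
\end{thm}

\begin{proof}
Extend $X$ to a smooth projective scheme over a normal integral scheme $S$ of
finite type over $\Z[1/\ell]$ with function field $F$. The Galois
representation factors through $\pi_1(S)$, which maps onto $\pi_0(G)$. By the
Chebotarev density theorem (see Chapter 9 of \cite{NXp}), the given element
of order $m$ is the image of a Frobenius element $\gamma$ attached to a point
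of $S$ with values in a finite field $\F_q$. The component group of the
Zariski closure of $\langle\gamma\rangle$ then has order divisible by $m$. By
Lemma \ref{closure}, the group generated by the eigenvalues of $\gamma$
contains $\mu_m$.

Take $\gamma$ to be the geometric Frobenius. By \cite{Weil}, its
characteristic polynomial has rational coefficients, and its roots have
absolute value $q^{i/2}$. If $i$ is even, apply case (ii) of Proposition
\ref{weil}. If $i$ is odd, the hard Lefschetz theorem \cite{Weil} shows that
$\gamma$ is a similitude, with multiplier $q^i$, of a non-degenerate
alternating form. The eigenvalues $\pm q^{i/2}$ therefore have even
multiplicity, and case (i) applies.
\end{proof}

\begin{thm}\label{list}
Suppose $g$ and $m$ are positive integers. The following are equivalent:
\begin{enumerate}
\item[{(i)}] there are a $g$-dimensional abelian variety $A$ over a finitely
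generated field $F$ and a prime $\ell\ne\fchar(F)$ such that
$\Gal(F_{\Phi,\ell}(A)/F)$ has an element of order $m$,
\item[{(ii)}] there is a $g$-dimensional abelian variety $A$ over a finite
field $F$ such that $[F_\Phi(A):F]=m$,
\item[{(iii)}] $\psi(m)\le2g$, and the inequality is strict if $m$ is a power
of $2$ greater than $8$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, specializing as in the proof of
Theorem \ref{bound} gives a $g$-dimensional abelian variety over a finite
field whose connectedness extension has degree divisible by $m$. Enlarging
the finite field makes the degree equal to $m$. Thus (i) implies (ii).

Suppose (ii) holds, with $F=\F_q$. Then $\psi(m)\le2g$ by Theorem
\ref{bound}. To obtain (iii) we must exclude the case where $m=2^a$, $a\ge4$,
and $g=2^{a-2}$. We first show that if $\zeta$ is a root of unity whose order
is divisible by $2^b$, with $b\ge4$, then
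\begin{equation}\label{degree}
[\Q(\zeta\sqrt q):\Q]\ge2^{b-1}.
\end{equation}
The field $\Q(\zeta\sqrt q)$ contains $\zeta^2$. If (\ref{degree}) fails,
this field is therefore $\Q(\mu_{2^{b-1}})$, and $\zeta$ has order $2^b$. Then
$\sqrt q\in\Q(\mu_{2^b})$, so
$\sqrt q\in\Q(\sqrt2)\subset\Q(\mu_{2^{b-1}})$. This forces
$\zeta\in\Q(\mu_{2^{b-1}})$, which is false.

Now let $M$ be the lattice attached to the Frobenius polynomial of $A$ in
case (i) of the proof of Proposition \ref{weil}. Its rank is at most $g$, and
its image in $\bar\Q^\times$ is the group generated by the ratios of the
eigenvalues. Apply Proposition \ref{two} to the inverse image of $\mu_m$ in
$M$, taking $P=H$ to be a Sylow $2$-subgroup of $\Gamma$. We find that this
inverse image has rank at least $2^{a-2}=g$. Hence all the ratios are roots
of unity. It follows that they generate $\mu_m$, and that every eigenvalue is
a root of unity times $\sqrt q$.

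Some ratio has order $2^a$, so there is an eigenvalue $\alpha=\zeta\sqrt q$
for which $2^a$ divides the order of $\zeta$. By (\ref{degree}), the
conjugates of $\alpha$ account for all $2g$ eigenvalues. These conjugates
have the form $\pm\zeta^j\sqrt q$ with $j$ odd, so their ratios lie in
$\pm\langle\zeta^2\rangle$. Thus $2^{a+1}$ divides the order of $\zeta$. Now
(\ref{degree}) gives $2g\ge2^a$, a contradiction.

Finally, suppose (iii) holds. We use the following consequence of
Honda--Tate theory \cite{Tate}. Let $q$ be a power of a prime $r$, and let
$\alpha$ be a root of unity times $\sqrt q$. If $\alpha$ is rational, the
corresponding simple abelian variety over $\F_q$ is an elliptic curve. If
$\alpha$ is not real and the local degrees of $\Q(\alpha)$ at $r$ are even,
it has dimension $[\Q(\alpha):\Q]/2$. For a product $A_0$ of such varieties,
the degree of the connectedness extension is the order of the group generated
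by the ratios of the eigenvalues. We choose the factors of $A_0$ as follows.
\begin{enumerate}
\item[{(a)}] For $m=1$, take $\alpha=2$ over $\F_4$. For $m=2$, $4$, and $8$,
work over $\F_2$, and take respectively $\sqrt{-2}$, $1+\sqrt{-1}$, and both
of these.
\item[{(b)}] For $m=2^a$ with $a\ge4$, choose a prime $r\equiv-1\pmod m$, and
take $r\zeta_m$ and $r$ over $\F_{r^2}$.
\item[{(c)}] For $m=2p^a$ with $p$ an odd prime, take
$\alpha=\zeta_{p^a}\sqrt{(-1)^{(p-1)/2}p}$ over $\F_p$. Then
$\Q(\alpha)=\Q(\zeta_{p^a})$, in which $p$ is totally ramified. If $j$ is a
primitive root modulo $p^a$, then $-\zeta_{p^a}^{j-1}\alpha$ is conjugate to
$\alpha$.
\item[{(d)}] In the remaining cases, let $m_1,\dots,m_k$ be the prime powers
other than $2$ that exactly divide $m$. At least one of them is odd, and
$k\ge2$ if $m$ is even. Choose a prime $r\equiv-1\pmod m$, and take
$r\zeta_{m_1},\dots,r\zeta_{m_k}$ over $\F_{r^2}$. If $m\equiv2\pmod4$,
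change the sign of the first of these.
\end{enumerate}
In each case the ratios generate $\mu_m$. The dimension of $A_0$ is $1$ if
$m\le2$, is $\psi(m)/2+1$ in case (b), and is $\psi(m)/2$ otherwise. So
$\dim(A_0)\le g$.

Let $A$ be the $g$-dimensional product of $A_0$ with a power of an ordinary
elliptic curve over $\F_q$, whose eigenvalues we denote by $\beta$ and
$q/\beta$. The group $\Lambda$ generated by the eigenvalues of $A_0$ contains
$q$. Each element of $\Lambda$ has a rational power with positive exponent,
while $\beta$ has none. Adjoining $\beta$ to $\Lambda$ therefore introduces
no new roots of unity, and we have (ii).
\end{proof}

\begin{thm}\label{relative}
Let $N(g)$ be the largest order of an element of $\Gal(F_{\Phi,\ell}(A)/F)$,
as $A$ ranges over the $g$-dimensional abelian varieties over finitely
generated fields $F$, and $\ell$ over the primes different from $\fchar(F)$.
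Let $N'(g)$ be the corresponding maximum when $F$ is required to be a number
field with $F=F(\End(A))$.
\begin{enumerate}
\item[{(i)}] Suppose every prime divisor of $m$ is admissible, and
$\psi(m)\le2g$. Then there is a $g$-dimensional abelian variety $B$ over a
number field $F$ such that $F=F(\End(B))$ and $F_\Phi(B)/F$ is cyclic of
degree $m$.
\item[{(ii)}] As $g\to\infty$,
$$\log N'(g)\sim\log N(g)\sim\sqrt{2g\log g}.$$
\end{enumerate}
\end{thm}

\begin{proof}
For each prime power $p^a$ exactly dividing $m$, take the simple abelian
variety given by Lemma \ref{types}. Let $A$ be the product of these varieties
and of $g-\psi(m)/2$ copies of an elliptic curve. The simple factors just
listed are pairwise non-isogenous, so the cyclic group $U=\prod\mu_{p^a}$ lies
in the center of $\End(A)$. The Mumford--Tate group of a product is contained
in the product of the Mumford--Tate groups. Hence $U\cap MT(A)(\Q)=1$, and
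(i) follows from Lemma \ref{twist}.

The logarithm of the largest order of a torsion element of $\GL_n(\Z)$ is
asymptotic to $\sqrt{n\log n}$ (see \cite{LN}). Theorem \ref{bound} thus
gives $\log N(g)\le(1+o(1))\sqrt{2g\log g}$.

A prime $p$ is admissible as soon as $p-1$ has three distinct odd prime
factors. By the prime number theorem for arithmetic progressions, the
conditions $r\mid p-1$, for $r$ in a finite set of odd primes, are
independent and have densities $1/(r-1)$. Since $\sum1/(r-1)$ diverges, the
admissible primes have density one. Let $m$ be the product of those up to
$x$. Then
$$\log m\sim x\quad\text{and}\quad
\psi(m)\le\sum_{p\le x}p\sim\frac{x^2}{2\log x}.$$
Fix $0<\epsilon<1$ and take $x=(1-\epsilon)\sqrt{2g\log g}$. For large $g$ we
have $\psi(m)\le2g$, so $N'(g)\ge m$ by (i). Since $N'(g)\le N(g)$, this
proves (ii).
\end{proof}

\begin{thm}\label{primes}
Suppose $p\ge11$ is a prime. The least dimension of an abelian variety $A$
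over a number field $F$ such that $p$ divides $[F_\Phi(A):F(\End(A))]$ is
\begin{enumerate}
\item[{(i)}] $(p-1)/2$, if $p$ is admissible,
\item[{(ii)}] $p-1$, otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorems \ref{bound} and \ref{relative}.

We next give an example of dimension $p-1$. Let $h=(p-1)/2\ge5$, identify
$\Delta=\Gal(\Q(\zeta_p)/\Q)$ with $\Z/2h\Z$, and let
$$\Psi_1=\{0,1,\dots,h-1\},\qquad\Psi_2=\{0\}\cup\{2,\dots,h-1\}\cup\{h+1\}.$$
Each of these CM-types has a unique longest run of consecutive residues, so
both are primitive. They are not translates of each other. Thus
$\mu_p\times\mu_p$ lies in the center of the endomorphism ring of
$A=A_{\Psi_1}\times A_{\Psi_2}$.

The rational cocharacter space of the torus $MT(A)$ is generated over
$\Q[\Delta]$ by one element. If $Y$ is the character group of $MT(A)$, each
character of $\Delta$ therefore occurs at most once in $Y\otimes\Z_p$. Since
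$\#\Delta=p-1$, it follows that $\Hom_\Delta(Y,\mu_p)$ has order at most $p$.
This group is the $p$-torsion subgroup of $MT(A)(\Q)$. So some subgroup of
order $p$ of $\mu_p\times\mu_p$ meets $MT(A)(\Q)$ trivially, and Lemma
\ref{twist} gives the desired example.

Now suppose that $A$ has dimension $g<p-1$, that $F=F(\End(A))$, and that $p$
divides $[F_\Phi(A):F]$. We must show that $p$ is admissible.

Let $A_1,\dots,A_k$ be the isotypic components of $A$, let
$Z=\prod Z_i$ be the center of $\End(A)\otimes\Q$, and let $T$ be the
$\Q$-torus with $T(\Q)=Z^\times$. The module $V_\ell(A_i)$ is free over
$Z_i\otimes\Q_\ell$ of rank $n_i=2\dim(A_i)/[Z_i:\Q]$. Since $g<p$, no $n_i$
is divisible by $p$. Write $G=\G_\ell(F,A)$, let
$$d:G\to T\times\Q_\ell$$
be the determinant over $Z\otimes\Q_\ell$, and let $N$ be its kernel.

We claim that $\pi_0(N)$ has order prime to $p$. We may work over
$\bar\Q_\ell$. By Faltings' theorem \cite{Faltings}, the group $G^0$ is
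reductive and its commutant is $\End(A)\otimes\bar\Q_\ell$. Since $G$
commutes with $\End(A)$, the centralizer of $G^0$ in $G$ lies in $T$, and $T$
commutes with $G$. On $T$ the map $d$ is $(t_i)\mapsto(t_i^{n_i})$, so
$N\cap T$ is finite of order prime to $p$. In particular $N^0$ is the derived
group of $G^0$. An element of $N$ that centralizes $N^0$ centralizes $G^0$,
and so lies in $N\cap T$. Hence the kernel of the action of $\pi_0(N)$ on the
Dynkin diagram of $N^0$ is a quotient of $N\cap T$. This diagram has at most
$g$ vertices, because $N^0\subseteq\mathrm{Sp}_{2g}$. As $g<p$, the claim
follows.

Therefore $p$ divides the order of the abelian group $\pi_0(d(G))$. A
quotient of order $p$ of this group defines a cyclic extension $F'/F$, which
is linearly disjoint from $F(\mu_p)$. Choose a place $v$ of $F$ of degree
one, not dividing $\ell p$, that is inert in $F'$ and split in $F(\mu_p)$,
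and at which $A$ has good reduction. Its residue characteristic $r$ satisfies
$r\equiv1\pmod p$. Let $\gamma$ be a Frobenius element at $v$, and let
$t=d(\gamma)$. For $z\in Z$ and $j\ge0$, the trace of $z\gamma^j$ is rational,
since $z\gamma^j$ comes from the endomorphism algebra of the reduction of
$A$. Hence $t\in Z^\times$.

Let $\Omega$ be the set of $\Q$-algebra homomorphisms $Z\to\bar\Q$, and let
$L$ be the compositum of their images. By Lemma \ref{closure} and the choice
of $v$, the image of
$$\Z[\Omega]\to L^\times,\qquad\sigma\mapsto\sigma(t),$$
contains $\mu_p$. Let $R$ be the inverse image of $\mu_p$. Each $Z_i$ is a
totally real field of degree at most $g$, or a CM-field of degree at most
$2g$. So $\Gamma=\Gal(L/\Q)$ has order prime to $p$. Let
$\omega:\Gamma\to\Z_p^\times$ be the Teichm\"uller lift of the action on
$\mu_p$, and let $e\in\Z_p[\Gamma]$ be its idempotent. Then
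$e(R\otimes\Q_p)\ne0$.

The dimension of $e\Q_p[\Omega]$ is the number of indices $i$ for which $Z_i$
contains a primitive $p$-th root of unity. For such an index, $p-1$ divides
$[Z_i:\Q]$, which divides $2\dim(A_i)$. Since $g<p-1$, there is exactly one
such index, say $i=1$, and
$$Z_1\cong\Q(\zeta_p),\qquad\dim(A_1)=(p-1)/2.$$
Thus $A_1$ has complex multiplication by $Z_1$. Since $Z_1$ is central, $A_1$
is absolutely simple, and its CM-type $\Psi$ is primitive. Identify
$\Hom(Z_1,\bar\Q)\subseteq\Omega$ with $\Delta$. The line $e\Q_p[\Omega]$ is
spanned by $\sum_{\sigma\in\Delta}\omega(\sigma)^{-1}\sigma$, so this element
lies in $R\otimes\Q_p$.

Let $w$ be a valuation of $\bar\Q$ above $v$ with $w(r)=1$. The linear form
$\sigma\mapsto w(\sigma(t))$ on $\Z[\Omega]$ vanishes on $R$. The component
of $t$ in $Z_1$ is the Frobenius endomorphism of the reduction of $A_1$, and
$r$ splits completely in $Z_1$. The Shimura--Taniyama formula (Lemme 5 of
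\cite{Tate}) therefore gives $w(\sigma(t))=1_\Psi(\sigma)$ for
$\sigma\in\Delta$. We conclude that
$$\sum_{\sigma\in\Psi}\omega(\sigma)^{-1}=0,$$
and $p$ is admissible by Lemma \ref{notypes}.
\end{proof}

\section{Examples}

\subsection{Example}
By Theorem \ref{list}, the degrees $[F_\Phi(A):F]$ over finite fields that
first occur in dimension $g$ are, for $g\le4$, as follows.
$$\begin{array}{c|l}
g&\text{degrees}\\ \hline
1&1,\ 2,\ 3,\ 4,\ 6\\
2&5,\ 8,\ 10,\ 12\\
3&7,\ 9,\ 14,\ 15,\ 18,\ 20,\ 24,\ 30\\
4&21,\ 28,\ 36,\ 40,\ 42,\ 60
\end{array}$$
Although $\GL_8(\Z)$ has an element of order $16$, the degree $16$ first
occurs in dimension $5$.

\subsection{Example}\label{ex61}
The smallest admissible primes are $61$, $127$, $151$, and $157$. Identify
$\Gal(\Q(\zeta_{61})/\Q)$ with $\Z/4\Z\times\Z/3\Z\times\Z/5\Z$. The
construction of Lemma \ref{types} gives the CM-type
$$\Psi=\{(0,0,y)\}\cup\{(2,x,y):x\ne0\}\cup\{(1,x,0)\}\cup\{(3,x,y):y\ne0\}.$$
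Let $B$ be a twist of $A_\Psi$ by a character $\xi$ of order $61$, as in
Lemma \ref{twist}. Then $B$ is absolutely simple of dimension $30$, all its
endomorphisms are defined over $F$, and $[F_\Phi(B):F]=61$. By contrast,
Theorem \ref{primes} shows that for a $30$-dimensional abelian variety $A$
over a number field, $[F_\Phi(A):F(\End(A))]$ is never divisible by $37$,
$41$, $43$, $47$, $53$, or $59$.

Let $v$ be a place of $F$ of degree one, lying over a prime congruent to $1$
modulo $61$, at which $A_\Psi$ has good reduction and $\xi$ is unramified and
non-trivial. Let $\alpha\in\Z[\zeta_{61}]$ be the Frobenius endomorphism of
the reduction of $B$. Since $\Psi$ is primitive, the conjugates of $\alpha$
generate $60$ distinct ideals. No ratio of two distinct eigenvalues is
therefore a root of unity. However, $\alpha$ is the product of an element of
$MT(A_\Psi)(\Q)$ with a primitive $61$st root of unity. So if $\rho$ and
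$\rho'$ are automorphisms of orders $3$ and $5$, then
$$\frac{\alpha\cdot\rho\rho'(\alpha)}{\rho(\alpha)\cdot\rho'(\alpha)}$$
is a primitive $61$st root of unity.

\end{document}
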